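\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Convention}[Theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
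\DeclareMathOperator{\KGdim}{KGdim}
\DeclareMathOperator{\projdim}{proj.\!dim}
\DeclareMathOperator{\cprojdim}{c.\!proj.\!dim}
\DeclareMathOperator{\aprojdim}{a.\!proj.\!dim}
\DeclareMathOperator{\injdim}{inj.\!dim}
\DeclareMathOperator{\gldim}{gl.\!dim}
\DeclareMathOperator{\agldim}{a.\!gl.\!dim}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\noeth}{noeth}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ASpec}{ASpec}
\DeclareMathOperator{\ASupp}{ASupp}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Const}{Const}

\title{Nonvanishing of extension groups between atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanda used the first extension groups between atoms to decide when a localizing subcategory of a locally noetherian Grothendieck category is closed under injective envelopes. We extend this criterion to all atoms and all terms of minimal injective resolutions. In Krull-Gabriel dimension $d\geq 1$, the extension groups between atoms detect every nonzero extension with a loss of at most $d-1$ degrees, and this bound is optimal. There is no loss in degree one, over countable rings, or when Bass numbers are finite. We also answer a question of Kanda on the inverse limits defining these groups, and construct a category of infinite global dimension in which they all vanish in degrees greater than one.
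\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gabriel \cite{Gab} proved two basic facts about the module category of a commutative noetherian ring: its localizing subcategories are classified by the prime spectrum, and all of them are closed under injective envelopes. The first fact extends to every locally noetherian Grothendieck category $\cG$. By work of Herzog \cite{Her}, Krause \cite{Kra}, and Kanda \cite{KanSerre}, the localizing subcategories $\cX\subset\cG$ correspond to the open subsets $\ASupp\cX$ of the atom spectrum $\ASpec\cG$. The second fact does not extend. To describe its failure, Kanda \cite{Kan} introduced the groups $\Ext_{\cG}^{i}(\alpha,\beta)$ for atoms $\alpha$ and $\beta$, and obtained the following criterion:

\begin{Theorem}[{Kanda \cite[Theorem~7.2]{Kan}}]\label{intro-kanda}
A localizing subcategory $\cX$ of a locally noetherian Grothendieck category $\cG$ is closed under injective envelopes if and only if $\Ext_{\cG}^{1}(\alpha,\beta)=0$ whenever $\alpha\notin\ASupp\cX$ and $\beta\in\ASupp\cX$.
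\end{Theorem}

The indecomposable injective object $E(\alpha)$ occurs in the $i$-th term $E^{i}(N)$ of the minimal injective resolution of $N$ exactly when $\Ext_{\cG}^{i}(\alpha,N)\neq 0$ (\cite{KanBass}). Theorem~\ref{intro-kanda} amounts to a positive answer, for $i=1$ and $\alpha\notin\ASupp\cX$, to the following question: \emph{If $\Ext_{\cG}^{i}(\alpha,N)\neq 0$ for some $N\in\cX$, is $\Ext_{\cG}^{i}(\alpha,\beta)\neq 0$ for some $\beta\in\ASupp\cX$?}

The difficulty is that $\Ext_{\cG}^{i}(\alpha,\beta)$ is an inverse limit over a possibly uncountable directed set. In higher degrees, Kanda avoided the limit by passing to so-called virtual duals, and proved that those determine the global dimension (\cite[Corollary~4.7]{Kan}). For the groups themselves, \cite[Corollary~6.5 and Lemma~6.8]{Kan} give a nonzero $\Ext_{\cG}^{j}(\alpha,\beta)$ with $\max\{0,i-d\}\leq j\leq i$, where $d$ is the Krull-Gabriel dimension of $\cX$. Our main result improves this range to the optimal one for all $i$ and $d$:

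\begin{Theorem}[Theorem~\ref{detect} and Corollary~\ref{sharp}]\label{intro-main}
Let $\cG$ be a locally noetherian Grothendieck category, $\cX\subset\cG$ a localizing subcategory, and $\alpha\in\ASpec\cG$ an arbitrary atom. Let $i\geq 1$, and let $d\in\bbZ_{\geq 1}\cup\{\infty\}$ satisfy $\KGdim\cX\leq d$. Assume that $\Ext_{\cG}^{i}(\alpha,N)\neq 0$ for some $N\in\cX$.
\begin{enumerate}
\item There exist $\beta\in\ASupp\cX$ and an integer $j$ such that
\[
\Ext_{\cG}^{j}(\alpha,\beta)\neq 0\quad\text{and}\quad\max\{1,i-d+1\}\leq j\leq i.
\]
\item One can take $j=i$ if $\cG$ is the module category of a countable right noetherian ring, or if the noetherian objects in $\cX$ have finite Bass numbers.
\end{enumerate}
Moreover, for all integers $i,d\geq 1$, there is an example with $\KGdim\cG=\KGdim\cX=d$ and $\alpha\notin\ASupp\cX$ in which $\max\{1,i-d+1\}$ is the only possible value of $j$.
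\end{Theorem}

In degree one, this removes the restriction on $\alpha$ from the statement underlying Theorem~\ref{intro-kanda}. It also tells us when Theorem~\ref{intro-kanda} has an analogue in higher degrees. We call $\cX$ \emph{$i$-stable} if, for every $N\in\cX$, all indecomposable summands of $E^{i}(N)$ are of the form $E(\beta)$ with $\beta\in\ASupp\cX$. For $i=1$, this is equivalent to being closed under injective envelopes.

\begin{Theorem}[Corollaries~\ref{stable} and~\ref{sharp}]\label{intro-stable}
For integers $i\geq 1$ and $d\geq 0$, the following are equivalent:
\begin{enumerate}
\item For every locally noetherian Grothendieck category $\cG$ with $\KGdim\cG\leq d$, the $i$-stable localizing subcategories correspond under $\ASupp$ to the open subsets $\Phi\subset\ASpec\cG$ such that $\Ext_{\cG}^{i}(\alpha,\beta)=0$ whenever $\alpha\notin\Phi$ and $\beta\in\Phi$.
\item $i=1$ or $d\leq 1$.
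\end{enumerate}
\end{Theorem}

Next we ask whether virtual duals are needed to compute the global dimension. Define the \emph{atomic global dimension} of a nonzero $\cG$ by
\[
\agldim\cG:=\sup\{\,i\geq 0\mid\Ext_{\cG}^{i}(\alpha,\beta)\neq 0\text{ for some }\alpha,\beta\in\ASpec\cG\,\}.
\]

\begin{Theorem}[Corollaries~\ref{dimension} and~\ref{sharp}, and Theorem~\ref{infinite}]\label{intro-dim}\leavevmode
\begin{enumerate}
\item If $\cG$ is a nonzero locally noetherian Grothendieck category of finite Krull-Gabriel dimension $d$, then
\[
\agldim\cG\leq\gldim\cG\leq\agldim\cG+\max\{d-1,0\}.
\]
\item For every $d$, the upper bound is attained by a category of finite global dimension.
\item There exists a locally noetherian Grothendieck category $\cG$ with $\agldim\cG=1$ and $\gldim\cG=\infty$.
\end{enumerate}
\end{Theorem}

Behind these results is a question left open in \cite[Remark~6.3]{Kan}. Write $\beta\in\Epi_{i}(\alpha)$ if the inverse system defining $\Ext_{\cG}^{i}(\alpha,\beta)$ eventually consists of nonzero groups and surjective maps. The question is whether its limit is then nonzero.

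\begin{Theorem}[Theorem~\ref{epi} and Corollary~\ref{sharp}]\label{intro-epi}
In a locally noetherian Grothendieck category $\cG$, the condition $\beta\in\Epi_{i}(\alpha)$ implies $\Ext_{\cG}^{i}(\alpha,\beta)\neq 0$ if $i\leq 1$ or $\KGdim\beta\leq 1$. For every $i\geq 2$, there is a counterexample with $\KGdim\beta=2$.
\end{Theorem}

Our arguments have several precedents. The case $\KGdim\beta=1$ parallels the theorem of Matlis \cite{Mat} that divisible modules over a one-dimensional noetherian domain are quotients of injective modules. Surjective systems of vector spaces with zero limit go back to Higman and Stone \cite{HS}; our task is to realize such systems by atoms. In finite dimension, we use a rigidity property of functions on uncountable grids, suggested by results on polynomials over uncountable fields due to Palais \cite{Pal} and to Gruson and Thorup (see \cite{Tho}). For Theorem~\ref{intro-dim}~(3), we iterate a construction of Bergman \cite{Ber}.

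\section{Preliminaries}

\begin{Convention}
Throughout the paper, $\cG$ denotes a nonzero locally noetherian Grothendieck category, and $\noeth\cG$ its full subcategory of noetherian objects. Subobjects are directed by reverse inclusion when they index the groups attached to an atom. The condition $\KGdim\cX\leq\infty$ is understood to be empty.
\end{Convention}

\subsection{Atoms and Krull-Gabriel dimension}

We fix notation and refer to \cite[section~2]{Kan} for details.

A nonzero object $H$ is \emph{monoform} if it shares no nonzero subobject with $H/L$ for any $0\neq L\subset H$. Its nonzero subobjects are monoform and closed under finite intersections. Two monoform objects are equivalent if they share a nonzero subobject, and the equivalence classes, called \emph{atoms}, form the set $\ASpec\cG$. The injective envelopes $E(\alpha)$ of representatives of atoms $\alpha$ are precisely the indecomposable injective objects.

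The set $\ASupp M$ consists of the atoms represented by subquotients of $M$. These sets form an open basis of $\ASpec\cG$. The map $\cX\mapsto\ASupp\cX:=\bigcup_{M\in\cX}\ASupp M$ is a bijection from localizing subcategories to open subsets, and $M\in\cX$ if and only if $\ASupp M\subset\ASupp\cX$.

Put $(\ASpec\cG)_{-1}:=\emptyset$. Obtain $(\ASpec\cG)_{\lambda+1}$ from $(\ASpec\cG)_{\lambda}$ by adding the open points of its complement, and take unions at limit ordinals. These open subsets exhaust $\ASpec\cG$, and $\KGdim\beta$ is the least $\lambda$ with $\beta\in(\ASpec\cG)_{\lambda}$. The Krull-Gabriel dimension of an object or a localizing subcategory is the supremum of $\KGdim\beta$ over its atom support. A noetherian object of dimension at most zero has finite length (\cite[section~2.4]{Kan}).

\begin{Lemma}\label{small}
Let $\Phi\subset\ASpec\cG$ be open and $\beta\in\Phi$. Then $\beta$ has a noetherian representative $H$ such that $\ASupp H\subset\Phi$ and $\KGdim\gamma<\KGdim\beta$ for all $\gamma\in\ASupp H\setminus\{\beta\}$. If $\KGdim\beta\leq 1$, then $H/L$ has finite length for every $0\neq L\subset H$.
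\end{Lemma}

\begin{proof}
We can write $\KGdim\beta=\mu+1$ with $\mu\geq -1$. The set $\Phi\cap(\{\beta\}\cup(\ASpec\cG)_{\mu})$ is an open neighborhood of $\beta$, so it contains the atom support of a noetherian representative $H$. The last assertion holds because $\beta\notin\ASupp(H/L)$ (\cite[Proposition~2.14]{KanOrder}).
\end{proof}

\subsection{Extension groups}

If $G$ and $H$ represent atoms $\alpha$ and $\beta$, respectively, and $N\in\cG$, then
\[
\Ext_{\cG}^{i}(\alpha,N):=\varinjlim_{0\neq G'\subset G}\Ext_{\cG}^{i}(G',N),\qquad
\Ext_{\cG}^{i}(\alpha,\beta):=\varprojlim_{0\neq L\subset H}\Ext_{\cG}^{i}(\alpha,L).
\]
These are vector spaces over the residue skew field $k(\alpha)$. They can be computed from any representatives and any cofinal families of subobjects. We also use the first formula when $N$ is a bounded below complex, with $\Ext$ taken in the derived category.

We write $\beta\in\Epi_{i}(\alpha)$ if $\beta$ has a representative $H$ such that $\Ext_{\cG}^{i}(\alpha,H)\neq 0$ and
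\begin{equation}\label{onto}
\Ext_{\cG}^{i}(\alpha,L')\to\Ext_{\cG}^{i}(\alpha,L)\ \text{ is surjective for all }0\neq L'\subset L\subset H.
\end{equation}
Every nonzero subobject of such an $H$ has the same properties. Requiring bijectivity in \eqref{onto} defines the subset $\Const_{i}(\alpha)$. These definitions agree with those in \cite{Kan} by \cite[Remark~6.3]{Kan}.

We will use the following known results:

\begin{Proposition}[Kanda]\label{known}
Let $\alpha\in\ASpec\cG$ and $i\geq 0$.
\begin{enumerate}
\item $\Ext_{\cG}^{i}(\alpha,-)$ is the $i$-th right derived functor of $\Hom_{\cG}(\alpha,-)$, and it preserves direct limits.
\item $\dim_{k(\alpha)}\Ext_{\cG}^{i}(\alpha,N)$ is the multiplicity of $E(\alpha)$ in $E^{i}(N)$, called a \emph{Bass number} of $N$. In particular, these groups determine $\injdim N$ and $\gldim\cG$.
\item For a monoform object $H$, the space $\Hom_{\cG}(\alpha,H)$ has dimension one if $H$ represents $\alpha$, and is zero otherwise. Moreover, $\Epi_{0}(\alpha)=\Const_{0}(\alpha)=\{\alpha\}$.
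\item If $N$ is noetherian and $\Ext_{\cG}^{i}(\alpha,N)\neq 0$, then $\ASupp N$ meets $\Epi_{i}(\alpha)$.
\item If $i\geq 1$ and $\beta\in\Epi_{i}(\alpha)\setminus\Const_{i}(\alpha)$, then every neighborhood of $\beta$ meets $\Epi_{i-1}(\alpha)\setminus\{\beta\}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(2) is \cite[Main Theorem~1.2]{KanBass}. The other assertions are contained in \cite[Remark~3.4, Propositions~3.6, 4.3, and~6.2, and Theorem~6.4]{Kan}.
\end{proof}

\section{Lifting extensions}

In this section, we prove the positive part of Theorem~\ref{intro-epi}. We have to lift an element of $\Ext_{\cG}^{i}(\alpha,H)$ to all nonzero subobjects of $H$ compatibly. Lifts to $L$ and $L'$ need not determine a lift to $L\cap L'$. We remove this ambiguity by working with cochains, which are supplied by the next lemma. It is a form of the standard comparison between extension groups in a category and in its pro-category (see \cite[section~15.3]{KS}).

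\begin{Lemma}\label{cochain}
For every $\alpha\in\ASpec\cG$, there is a complex $T^{0}\to T^{1}\to\cdots$ of exact functors $\cG\to\Mod\bbZ$ whose $i$-th cohomology is isomorphic to $\Ext_{\cG}^{i}(\alpha,-)$ for all $i\geq 0$.
\end{Lemma}

\begin{proof}
Let $\cA:=\noeth\cG$. The embedding $\cA\to\Pro\cA$ is exact, and $(\Pro\cA)^{\mathrm{op}}$ is a Grothendieck category (\cite[Theorem~8.6.5]{KS}). Regard $\alpha$ as the pro-object formed by the nonzero subobjects of a noetherian representative, and take a projective resolution $P_{\bullet}\to\alpha$ in $\Pro\cA$. Define
\[
T^{i}(M):=\varinjlim_{N}\Hom_{\Pro\cA}(P_{i},N),
\]
where $N$ runs over the noetherian subobjects of $M$, directed by inclusion. These functors are exact, and $H^{0}T^{\bullet}\cong\Hom_{\cG}(\alpha,-)$. By Proposition~\ref{known}~(1), it suffices to show that $H^{i}T^{\bullet}(J)=0$ for $J$ injective and $i\geq 1$.

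Take a cocycle $f\colon P_{i}\to N$ with $N\subset J$ noetherian. It factors through the image $\Omega$ of $P_{i}\to P_{i-1}$. Pushing out $\Omega\subset P_{i-1}$ along $\Omega\to N$, we obtain a monomorphism $u\colon N\to Q$ in $\Pro\cA$ such that $uf$ factors through $P_{i}\to P_{i-1}$. Write $Q=\{Q_{s}\}_{s}$ with $Q_{s}\in\cA$. The kernels of $N\to Q_{s}$ form an inverse system of monomorphisms that is zero as a pro-object. Hence one of them is zero. For that $s$, the inclusion $N\to J$ extends to $Q_{s}$. Since $f$ is a coboundary in $T^{\bullet}(Q_{s})$, it is one in $T^{\bullet}(J)$.
\end{proof}

\begin{Proposition}\label{lift}
Let $i\geq 1$, and let $H$ be a representative of $\beta$ satisfying \eqref{onto}. If $H/L$ has finite length for every $0\neq L\subset H$, then $\Ext_{\cG}^{i}(\alpha,\beta)\to\Ext_{\cG}^{i}(\alpha,H)$ is surjective.
\end{Proposition}

\begin{proof}
Take $(T^{\bullet},\partial)$ as in Lemma~\ref{cochain}, and represent $\xi\in\Ext_{\cG}^{i}(\alpha,H)$ by a cocycle $c\in T^{i}(H)$. For $0\neq L\subset H$, let $c_{L}$ be the image of $c$ in $T^{i}(H/L)$, and put
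\[
\Sigma_{L}:=\{\,h\in T^{i-1}(H/L)\mid\partial h=c_{L}\,\}.
\]
These sets form an inverse system. If $\tilde{h}\in T^{i-1}(H)$ lifts $h\in\Sigma_{L}$, then $c-\partial\tilde{h}$ is a cocycle in $T^{i}(L)$. Its class depends only on $h$ and is sent to $\xi$. This assignment commutes with the transition maps, so it suffices to show that $\varprojlim_{L}\Sigma_{L}\neq\emptyset$.

First, $\Sigma_{L'}\to\Sigma_{L}$ is surjective for $0\neq L'\subset L$. Indeed, by \eqref{onto}, we can write $c-\partial\tilde{h}=z+\partial v$ with $z\in T^{i}(L')$ and $v\in T^{i-1}(L)$. Then $\tilde{h}+v$ defines an element of $\Sigma_{L'}$ over $h$.

Second, for nonzero subobjects $L,M\subset H$, the object $H/(L\cap M)$ is the pullback of $H/L$ and $H/M$ over $H/(L+M)$. Since $T^{i-1}$ and $T^{i}$ are exact,
\begin{equation}\label{pullback}
\Sigma_{L\cap M}=\Sigma_{L}\times_{\Sigma_{L+M}}\Sigma_{M}.
\end{equation}

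By a filter, we mean a nonempty set of nonzero subobjects of $H$ that is closed under finite intersections and under passing to larger subobjects. Consider the pairs consisting of a filter $\cF$ and a compatible family $(h_{L}\in\Sigma_{L})_{L\in\cF}$. There is such a pair with $\cF=\{H\}$, and Zorn's lemma gives a maximal one.

Let $0\neq M\subset H$. Since $H/M$ has finite length, we can choose $L_{0}\in\cF$ such that $M_{0}:=L_{0}+M$ is minimal. Then $M_{0}\in\cF$, and $L+M=M_{0}$ for all $L\in\cF$ contained in $L_{0}$. Choose $g\in\Sigma_{M}$ over $h_{M_{0}}$. For each such $L$, \eqref{pullback} gives a unique element of $\Sigma_{L\cap M}$ over $h_{L}$ and $g$. By uniqueness, these elements are compatible. The subobjects $L\cap M$ are cofinal in the filter generated by $\cF$ and $M$, so we have extended the family to that filter. Maximality implies $M\in\cF$. Therefore $\cF$ contains all nonzero subobjects of $H$.
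\end{proof}

\begin{Definition}
An atom is of \emph{countable type} if the set of nonzero subobjects of one (equivalently, each) of its representatives has a countable cofinal subset.
\end{Definition}

If $\Lambda$ is a countable right noetherian ring, then a finitely generated right $\Lambda$-module has only countably many submodules. Hence all atoms in $\Mod\Lambda$ are of countable type.

\begin{Theorem}\label{epi}
Let $\beta\in\Epi_{i}(\alpha)$. Then $\Ext_{\cG}^{i}(\alpha,\beta)\neq 0$ in each of the following cases:
\begin{enumerate}
\item $i\leq 1$.
\item $\KGdim\beta\leq 1$.
\item $\beta$ is of countable type.
\item $\beta$ has an open neighborhood $\Phi$ such that $\dim_{k(\alpha)}\Ext_{\cG}^{i-1}(\alpha,M)<\infty$ for all noetherian objects $M$ with $\ASupp M\subset\Phi$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition~\ref{known}~(3), we can assume $i\geq 1$. Take a representative $H$ of $\beta$ satisfying \eqref{onto} and $\Ext_{\cG}^{i}(\alpha,H)\neq 0$. After shrinking it, we can assume that $H$ is as in Lemma~\ref{small}, using the given $\Phi$ in case (4). Fix $0\neq\xi\in\Ext_{\cG}^{i}(\alpha,H)$. We lift $\xi$ to the inverse limit.

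(2) This is Proposition~\ref{lift}.

(3) Lift $\xi$ successively along a cofinal descending sequence of nonzero subobjects.

(4) For $0\neq L\subset H$, the lifts of $\xi$ in $\Ext_{\cG}^{i}(\alpha,L)$ form a coset of the image of $\Ext_{\cG}^{i-1}(\alpha,H/L)$. We thus have an inverse system of nonempty finite-dimensional affine spaces over $k(\alpha)$ and affine maps. Such a system has nonempty limit (\cite[Chapter~III, \S7.4, Theorem~1]{Bou}).

(1) A noetherian object $M$ has a finite filtration with monoform factors. By left exactness and Proposition~\ref{known}~(3), $\Hom_{\cG}(\alpha,M)$ is finite-dimensional. Hence (4) applies when $i=1$.
\end{proof}

\section{Minimal injective resolutions and global dimension}

We now deduce the positive parts of Theorems~\ref{intro-main}, \ref{intro-stable}, and~\ref{intro-dim}. The proof follows the descent along limit points in \cite[section~6]{Kan}; Theorem~\ref{epi} forces the descent to stop earlier.

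\begin{Theorem}\label{detect}
Let $\cX\subset\cG$ be a localizing subcategory with $\KGdim\cX\leq d$, where $d\in\bbZ_{\geq 1}\cup\{\infty\}$, and put $\Phi:=\ASupp\cX$. Let $\alpha\in\ASpec\cG$ and $i\geq 1$, and assume that $\Ext_{\cG}^{i}(\alpha,N)\neq 0$ for some $N\in\cX$.
\begin{enumerate}
\item $\Ext_{\cG}^{j}(\alpha,\beta)\neq 0$ for some $\beta\in\Phi$ and some $j$ with $\max\{1,i-d+1\}\leq j\leq i$.
\item One can take $j=i$ if all atoms in $\Phi$ are of countable type, or if $\Ext_{\cG}^{i-1}(\alpha,M)$ is finite-dimensional for all noetherian $M\in\cX$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition~\ref{known}~(1), we can assume that $N$ is noetherian. Proposition~\ref{known}~(4) then gives $\beta_{0}\in\Phi\cap\Epi_{i}(\alpha)$, and (2) follows from Theorem~\ref{epi}.

For (1), suppose that we have found $\beta_{s}\in\Phi\cap\Epi_{i-s}(\alpha)$ and that $\Ext_{\cG}^{i-s}(\alpha,\beta_{s})=0$. Theorem~\ref{epi} implies
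\begin{equation}\label{descent}
i-s\geq 2\quad\text{and}\quad\KGdim\beta_{s}\geq 2.
\end{equation}
Moreover, $\beta_{s}\notin\Const_{i-s}(\alpha)$. Applying Proposition~\ref{known}~(5) to the neighborhood $\ASupp H$ in Lemma~\ref{small}, we obtain $\beta_{s+1}\in\Phi\cap\Epi_{i-s-1}(\alpha)$ with $\KGdim\beta_{s+1}<\KGdim\beta_{s}$.

This process stops at some $t$ with $\Ext_{\cG}^{i-t}(\alpha,\beta_{t})\neq 0$. If $t\geq 1$, then \eqref{descent} for $s=t-1$ gives $i-t\geq 1$ and, when $d$ is finite,
\[
2\leq\KGdim\beta_{t-1}\leq d-(t-1).
\]
Hence $j:=i-t$ lies in the required range.
\end{proof}

\begin{Corollary}\label{stable}
Let $\cX\subset\cG$ be a localizing subcategory, $\Phi:=\ASupp\cX$, and $i\geq 1$. Assume one of the following:
\begin{itemize}
\item $i=1$.
\item $\KGdim\cX\leq 1$.
\item All atoms in $\Phi$ are of countable type.
\item All noetherian objects in $\cX$ have finite Bass numbers in $\cG$.
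\end{itemize}
Then, for every $\alpha\in\ASpec\cG$, the object $E(\alpha)$ is a summand of $E^{i}(N)$ for some $N\in\cX$ if and only if $\Ext_{\cG}^{i}(\alpha,\beta)\neq 0$ for some $\beta\in\Phi$. In particular, $\cX$ is $i$-stable if and only if $\Ext_{\cG}^{i}(\alpha,\beta)=0$ whenever $\alpha\notin\Phi$ and $\beta\in\Phi$.
\end{Corollary}

\begin{proof}
Every $\beta\in\Phi$ has a representative in $\cX$. So $\Ext_{\cG}^{i}(\alpha,\beta)\neq 0$ implies that $\Ext_{\cG}^{i}(\alpha,-)$ is nonzero on $\cX$. The converse is Theorem~\ref{detect}. Now apply Proposition~\ref{known}~(2).
\end{proof}

By \cite[Lemma~7.1]{Kan}, $1$-stability is equivalent to closure under injective envelopes. Thus Theorem~\ref{intro-kanda} is the last assertion of Corollary~\ref{stable} for $i=1$.

\begin{Definition}
For $\alpha\in\ASpec\cG$, let $\projdim\alpha:=\sup\{\,i\mid\Ext_{\cG}^{i}(\alpha,-)\neq 0\,\}$ as in \cite{Kan}, and define
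\[
\aprojdim\alpha:=\sup\{\,i\geq 0\mid\Ext_{\cG}^{i}(\alpha,\beta)\neq 0\text{ for some }\beta\in\ASpec\cG\,\}.
\]
\end{Definition}

\begin{Corollary}\label{dimension}
If $\KGdim\cG\leq d$ for an integer $d\geq 1$, then for every $\alpha\in\ASpec\cG$,
\begin{gather*}
\aprojdim\alpha\leq\projdim\alpha\leq\aprojdim\alpha+d-1,\\
\agldim\cG\leq\gldim\cG\leq\agldim\cG+d-1.
\end{gather*}
If all atoms are of countable type, or if all noetherian objects have finite Bass numbers, then $\projdim\alpha=\aprojdim\alpha$ and $\gldim\cG=\agldim\cG$, with no assumption on $\KGdim\cG$.
\end{Corollary}

\begin{proof}
The lower bounds are immediate from the definitions, and $\aprojdim\alpha\geq 0$ by Proposition~\ref{known}~(3). Apply Theorem~\ref{detect} to $\cX=\cG$, and then take the supremum over $\alpha$ using Proposition~\ref{known}~(2).
\end{proof}

\section{Gluing sheaves to a Grothendieck category}

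All our examples are obtained by attaching a category of sheaves to a given category. In this section, we describe the atoms and extension groups of the result. Let $k$ be a field, and let $X$ be a noetherian topological space that is sober, that is, each irreducible closed subset has a unique generic point.

Denote by $\Sh X$ the category of sheaves of $k$-vector spaces on $X$. For a locally closed subset $W\subset X$, let $k_{W}$ be the constant sheaf on $W$ extended by zero. Put $I_{x}:=k_{\cl{x}}$ for $x\in X$.

\begin{Lemma}\label{sheaves}\leavevmode
\begin{enumerate}
\item $\Sh X$ is a locally noetherian Grothendieck category. The subobjects of $k_{W}$ are the sheaves $k_{W'}$ with $W'$ open in $W$.
\item $I_{x}$ is noetherian, injective, and monoform. The space $\Hom(I_{x},I_{y})$ is spanned by the restriction map if $y\in\cl{x}$, and is zero otherwise.
\item Let $\beta_{x}$ be the atom represented by $I_{x}$. Then $x\mapsto\beta_{x}$ is a bijection $X\to\ASpec(\Sh X)$, and $\ASupp k_{W}=\{\,\beta_{x}\mid x\in W\,\}$.
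\item Every noetherian sheaf has an injective resolution by finite direct sums of the $I_{x}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A subsheaf of $k_{W}$ is determined by the set of points where its stalk is nonzero, and this set is open in $W$. Hence $k_{W}$ is noetherian. The sheaves $k_{U}$ with $U\subset X$ open generate $\Sh X$.

(2) Since $\cl{x}$ is irreducible, $I_{x}$ is the direct image of $k$ from the point $x$. Thus $\Hom(C,I_{x})\cong\Hom_{k}(C_{x},k)$, which gives the injectivity and the description of morphisms. Every nonzero subobject of $I_{x}$ has nonzero stalk at $x$, while every proper quotient has zero stalk there. So $I_{x}$ is monoform.

(3) The support of a nonzero subobject of $I_{x}$ has closure $\cl{x}$, so the map is injective. A nonzero sheaf contains a nonzero quotient of some $k_{U}$, which has the form $k_{W}$. Replacing $W$ by an irreducible open subset of it, we obtain a nonzero subobject of some $I_{x}$. So the map is surjective. If $\beta_{x}\in\ASupp k_{W}$, then $x\in W$, as we see by taking stalks. Conversely, if $x\in W$, then $k_{W\cap\cl{x}}$ is a quotient of $k_{W}$ representing $\beta_{x}$.

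(4) The injective envelope of a noetherian sheaf is a finite direct sum of the objects $E(\beta_{x})=I_{x}$, and is therefore noetherian again.
\end{proof}

Assume that $\cG$ is $k$-linear. A \emph{diagram} $V$ on $X$ in $\cG$ is a functor to $\cG$ from the category with objects $x\in X$ and one arrow $x\to y$ whenever $y\in\cl{x}$. By Lemma~\ref{sheaves}~(2), the assignment $I_{x}\mapsto V_{x}$ defines a $k$-linear functor on finite direct sums of the $I_{x}$. By Lemma~\ref{sheaves}~(4), taking kernels extends it to a left exact functor on $\noeth(\Sh X)$. Taking direct limits over noetherian subobjects, we obtain a left exact functor
\[
F\colon\Sh X\to\cG\quad\text{with}\quad F(I_{x})=V_{x}.
\]
We use the usual comma category of this functor:

\begin{Definition}
Let $\cG[V]$ be the category of triples $(M,C,\varphi)$, where $M\in\cG$, $C\in\Sh X$, and $\varphi\colon M\to F(C)$. Morphisms are pairs of morphisms compatible with $\varphi$. We identify $M\in\cG$ with $(M,0,0)$ and $C\in\Sh X$ with $(0,C,0)$.
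\end{Definition}

\begin{Proposition}\label{glue}\leavevmode
\begin{enumerate}
\item $\cG[V]$ is a $k$-linear locally noetherian Grothendieck category. It contains $\cG$ and $\Sh X$ as localizing subcategories, and its atom spectrum is the disjoint union of the open subspaces $\ASpec\cG$ and $\ASpec(\Sh X)$.
\item Both inclusions preserve all extension groups, and $\Ext_{\cG[V]}^{i}(C,M)=0$ for $C\in\Sh X$, $M\in\cG$, and $i\geq 0$. Hence the same holds for atoms.
\item Let $\alpha\in\ASpec\cG$, and let $C\to I^{\bullet}$ be an injective resolution in $\Sh X$. For $i\geq 0$, there is an isomorphism
\[
\Ext_{\cG[V]}^{i}(\alpha,C)\cong\Ext_{\cG}^{i-1}(\alpha,F(I^{\bullet})),
\]
natural with respect to morphisms of injective resolutions.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Colimits are computed componentwise, and so are kernels since $F$ is left exact. Thus $\cG[V]$ is abelian with exact direct limits. Given $(M,C,\varphi)$ and a noetherian subobject $M'\subset M$, the restriction of $\varphi$ factors through $F(C')$ for every sufficiently large noetherian subobject $C'\subset C$. Hence every object is a directed union of noetherian subobjects.

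The two subcategories are the kernels of the two projections, so they are localizing. A nonzero triple either belongs to $\cG$ or has the nonzero subobject $(0,C,0)$. This gives the description of the atom spectrum.

(2) The inclusion of $\cG$ is exact, and it is right adjoint to the exact projection $\cG[V]\to\cG$. So it preserves injective resolutions, and
\begin{equation}\label{adjoint}
\Ext_{\cG[V]}^{i}((M,C,\varphi),N)\cong\Ext_{\cG}^{i}(M,N)
\end{equation}
for every bounded below complex $N$ in $\cG$. The projection $\cG[V]\to\Sh X$ is exact, and it is right adjoint to the exact inclusion of $\Sh X$. In the same way,
\[
\Ext_{\cG[V]}^{i}(C',(M,C,\varphi))\cong\Ext_{\Sh X}^{i}(C',C).
\]

(3) The projection to $\Sh X$ also has a right adjoint, namely $R(C):=(F(C),C,\mathrm{id})$. Hence $R(I^{\bullet})$ is a complex of injective objects with $\Hom(M,R(I^{\bullet}))=0$ for all $M\in\cG$. The exact sequence of complexes
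\[
0\to I^{\bullet}\to R(I^{\bullet})\to F(I^{\bullet})\to 0
\]
and \eqref{adjoint} give a natural isomorphism $\Ext_{\cG}^{i-1}(M,F(I^{\bullet}))\cong\Ext_{\cG[V]}^{i}(M,C)$. Take the direct limit over the nonzero subobjects $M$ of a representative of $\alpha$.
\end{proof}

\section{Optimality of the bound}

Fix an integer $d\geq 1$ and sets $A_{1},\ldots,A_{d}$ with $|A_{j}|=\aleph_{j}$, and put $P:=A_{1}\times\cdots\times A_{d}$. A \emph{line in direction $j$} is a subset of $P$ obtained by fixing all coordinates except the $j$-th. We first construct spaces of functions on the lines that satisfy many linear relations on every finite box, but none on all of $P$.

The following lemma is a standard polarized partition argument in the spirit of \cite{ER}.

\begin{Lemma}\label{partition}
For all maps $\nu\colon P\to\bbZ_{\geq 1}$ and $h\colon\bbZ_{\geq 1}\to\bbZ_{\geq 1}$, there exist $m\geq 1$ and subsets $B_{j}\subset A_{j}$ with $|B_{j}|=h(m)$ such that $\nu$ has the constant value $m$ on $B_{1}\times\cdots\times B_{d}$.
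\end{Lemma}

\begin{proof}
We use induction on $d$, starting with the trivial case $d=0$. For each $a\in A_{d}$, apply the induction hypothesis to $\nu(-,a)$ to obtain a tuple $(m,B_{1},\ldots,B_{d-1})$. There are at most $\aleph_{d-1}$ such tuples, so one of them occurs for infinitely many $a$. Let $B_{d}$ consist of $h(m)$ of those elements.
\end{proof}

\begin{Proposition}\label{grid}
There exist a field $k$ and, for each line $\ell\subset P$, a vector space $U_{\ell}$ of functions $\ell\to k$ with the following properties:
\begin{enumerate}
\item The restriction $U_{\ell}\to k^{S}$ is surjective for every finite subset $S\subset\ell$.
\item If a family $(f_{\ell})\in\prod_{\ell}U_{\ell}$ satisfies $\sum_{\ell\ni p}f_{\ell}(p)=0$ for all $p\in P$, then all $f_{\ell}$ are zero.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $k$ be the field of rational functions over $\mathbb{Q}$ in indeterminates $t_{\ell,n,p}$, where $\ell$ is a line, $n\geq 1$, and $p\in\ell$. Define $g_{\ell,n}(p):=t_{\ell,n,p}$, and let $U_{\ell}$ be spanned by the functions $g_{\ell,n}$ for $n\geq 1$. A square matrix of distinct indeterminates is invertible, which proves (1).

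Let $(f_{\ell})$ be as in (2). Choose $n(\ell)\geq 1$ such that $f_{\ell}$ is a linear combination of the $g_{\ell,n}$ with $n\leq n(\ell)$. Fix $o\in P$. We will show that $f_{\ell}=0$ for all lines through $o$.

For $p\in P$, let $\nu(p)$ be the maximum of $n(\ell)$ over the finitely many lines meeting $\prod_{j}\{p_{j},o_{j}\}$. Apply Lemma~\ref{partition} with $h(m)=dm$ to obtain $m$ and $B_{1},\ldots,B_{d}$. Whenever $o_{j}\notin B_{j}$, replace one element of $B_{j}$ by $o_{j}$. The resulting box $B:=\prod_{j}B_{j}$ contains $o$ and has sides of size $dm$. By the definition of $\nu$, every line $\ell$ meeting $B$ satisfies $n(\ell)\leq m$.

Write $f_{\ell}=\sum_{n=1}^{m}a_{\ell,n}g_{\ell,n}$ for these lines. Then
\begin{equation}\label{system}
\sum_{\ell\ni p}\sum_{n=1}^{m}t_{\ell,n,p}\,a_{\ell,n}=0\qquad(p\in B)
\end{equation}
is a system of $(dm)^{d}$ equations in $d(dm)^{d-1}m=(dm)^{d}$ unknowns. Identify each $B_{j}$ with $\bbZ/dm\bbZ$. For $p\in B$, there are unique $1\leq j\leq d$ and $1\leq n\leq m$ with
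\[
p_{1}+\cdots+p_{d}\equiv(j-1)m+n\pmod{dm}.
\]
Assign to $p$ the pair $(\ell,n)$, where $\ell$ is the line through $p$ in direction $j$. The coordinate sum takes each value exactly once on $\ell\cap B$. Hence this is a bijection from the equations to the unknowns, and it gives a nonzero term of the determinant of \eqref{system}. The nonzero entries of the matrix are distinct indeterminates, so this term cannot cancel. Therefore all $a_{\ell,n}$ are zero.
\end{proof}

\begin{Theorem}\label{example}
For all integers $c,d\geq 1$, there exist a locally noetherian Grothendieck category $\cG$, a localizing subcategory $\cX$ with $\Phi:=\ASupp\cX$, and an atom $\alpha\notin\Phi$ satisfying the following:
\begin{enumerate}
\item $\KGdim\cG=\KGdim\cX=d$.
\item For each $i$ with $c\leq i\leq c+d-1$, there is a noetherian $N\in\cX$ with $\Ext_{\cG}^{i}(\alpha,N)\neq 0$.
\item $\Ext_{\cG}^{i}(\alpha,\beta)\neq 0$ for some $\beta\in\Phi$ if and only if $i=c$.
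\item $\aprojdim\gamma\leq c$ for all $\gamma\notin\Phi$, and $\aprojdim\gamma\leq d$ for all $\gamma\in\Phi$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $k$ and $U_{\ell}$ as in Proposition~\ref{grid}. Let $\cC$ be the category of cochain complexes of $k$-vector spaces concentrated in degrees $1,\ldots,c$. It is the module category of a finite-dimensional algebra. Its atoms are represented by the simple objects $S_{1},\ldots,S_{c}$, where $S_{a}$ is $k$ in degree $a$. The object $S_{c}$ is projective, and the syzygy of $S_{a}$ is $S_{a+1}$ for $a<c$. Hence
\begin{equation}\label{simples}
\Ext_{\cC}^{i}(S_{a},S_{b})\cong
\begin{cases}
k & \text{if $i=b-a\geq 0$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

Let $Y_{j}:=A_{j}\amalg\{\eta_{j}\}$, whose closed subsets are $Y_{j}$ and the finite subsets of $A_{j}$. The product space $X:=Y_{1}\times\cdots\times Y_{d}$ is noetherian and sober. For $x\in X$, put $J(x):=\{\,j\mid x_{j}=\eta_{j}\,\}$ and $\dim x:=|J(x)|$. The points of dimension zero form $P$, and we identify a point $x$ of dimension one with the line $\cl{x}\cap P$. Define a diagram $V$ on $X$ in $\cC$ by
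\[
V_{x}:=
\begin{cases}
S_{c} & \text{if $x\in P$,}\\
S_{c}\otimes_{k}U_{\ell} & \text{if $x$ is a line $\ell$,}\\
0 & \text{if $\dim x\geq 2$,}
\end{cases}
\]
where $V_{\ell}\to V_{p}$ is evaluation at $p\in\ell$. Let $\cG:=\cC[V]$ and $\cX:=\Sh X$, and let $\alpha$ be represented by $S_{1}$.

Fix $x\in X$ with $r:=\dim x\geq 1$. For a family $B=(B_{j})_{j\in J(x)}$ of nonempty finite subsets $B_{j}\subset A_{j}$, put
\[
W(B):=\{\,y\in\cl{x}\mid y_{j}\notin B_{j}\text{ for all }j\in J(x)\,\}.
\]
The sheaves $k_{W(B)}$ are cofinal among the nonzero subobjects of $I_{x}$.

By Lemma~\ref{sheaves}~(3), the sets $W(B)$ give a neighborhood basis of $\beta_{x}$. Each contains points of all dimensions less than $r$, and $x$ is its only point of dimension at least $r$. The atoms $\beta_{p}$ for $p\in P$ are open points. Induction gives $\KGdim\beta_{y}=\dim y$ for all $y\in X$. Together with Proposition~\ref{glue}~(1), this proves (1).

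On $Y_{j}$, we have the exact sequence
\[
0\to k_{Y_{j}\setminus B_{j}}\to k_{Y_{j}}\to\bigoplus_{b\in B_{j}}k_{\{b\}}\to 0.
\]
The external tensor product of these resolutions for $j\in J(x)$, placed on $\cl{x}$, is an injective resolution $I^{\bullet}(B)$ of $k_{W(B)}$ of length $r$. Its $q$-th term is the direct sum of the $I_{y}$ with $y\in\cl{x}$, $\dim y=r-q$, and $y_{j}\in B_{j}$ for all $j\in J(x)\setminus J(y)$. For $B\subset B'$, the inclusion $k_{W(B')}\subset k_{W(B)}$ lifts to the projection $I^{\bullet}(B')\to I^{\bullet}(B)$. The bound on the length, the injectivity of $I_{p}$, and Proposition~\ref{glue}~(2) prove the second half of (4).

Regard $B$ also as a finite box in $\cl{x}\cap P$. Then $F(I^{\bullet}(B))$ is the tensor product of $S_{c}$ with the complex
\begin{equation}\label{twoterm}
\bigoplus_{\ell\subset\cl{x},\ \ell\cap B\neq\emptyset}U_{\ell}\longrightarrow k^{B},\qquad
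(f_{\ell})\longmapsto\Bigl(\sum_{\ell\ni p}\pm f_{\ell}(p)\Bigr)_{p\in B},
\end{equation}
in degrees $r-1$ and $r$. The sign depends only on the direction of $\ell$. The lines in any one direction $j\in J(x)$ partition $B$, so \eqref{twoterm} is surjective by Proposition~\ref{grid}~(1). Its kernel $K(B)$ is nonzero since $U_{\ell}$ is infinite-dimensional. Proposition~\ref{glue}~(3) gives isomorphisms
\begin{equation}\label{computed}
\Ext_{\cG}^{i}(S_{a},k_{W(B)})\cong\Ext_{\cC}^{i-r}(S_{a},S_{c})\otimes_{k}K(B),
\end{equation}
natural in $B$. For $a=1$, this group is nonzero when $i=c+r-1$. Letting $r$ range from $1$ to $d$ proves (2).

An element of $\varprojlim_{B}K(B)$ is a family $(f_{\ell})$, indexed by all lines in $\cl{x}$, such that $\sum_{\ell\ni p}\pm f_{\ell}(p)=0$ for all $p\in\cl{x}\cap P$. Absorb the signs into the $f_{\ell}$, and put $f_{\ell}:=0$ for the remaining lines of $P$. Proposition~\ref{grid}~(2) shows that the family is zero. By \eqref{simples} and \eqref{computed}, we conclude that
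\[
\Ext_{\cG}^{i}(S_{a},\beta_{x})=0\quad\text{for all $i$ and $a$, if $\dim x\geq 1$.}
\]
For $p\in P$, the sheaf $I_{p}$ is simple, and $\Ext_{\cG}^{i}(S_{a},\beta_{p})\cong\Ext_{\cC}^{i-1}(S_{a},S_{c})$ is nonzero exactly when $i=c-a+1$. This proves (3). Together with \eqref{simples}, it also proves the first half of (4).
\end{proof}

\begin{Corollary}\label{sharp}\leavevmode
\begin{enumerate}
\item For all integers $i,d\geq 1$, it can happen in Theorem~\ref{detect}~(1) that $\KGdim\cG=\KGdim\cX=d$, $\alpha\notin\Phi$, and $j=\max\{1,i-d+1\}$ is the only possible value.
\item For all $c,d\geq 1$, there is an atom $\alpha$ in a category of Krull-Gabriel dimension $d$ with $\aprojdim\alpha=c$ and $\projdim\alpha=c+d-1$. If $c\geq d$, then the category can be chosen to satisfy $\agldim\cG=c$ and $\gldim\cG=c+d-1$.
\item For every $i\geq 2$, there is a category $\cG$ of Krull-Gabriel dimension two with a localizing subcategory $\cX$ that is not $i$-stable, although $\Ext_{\cG}^{i}(\gamma,\beta)=0$ whenever $\gamma\notin\ASupp\cX$ and $\beta\in\ASupp\cX$. It has atoms $\alpha$ and $\beta$ such that
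\[
\beta\in\Epi_{i}(\alpha),\quad\KGdim\beta=2,\quad\text{and}\quad\Ext_{\cG}^{i}(\alpha,\beta)=0.
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Apply Theorem~\ref{example} with $c=\max\{1,i-d+1\}$.

(2) Combine Theorem~\ref{example} with Corollary~\ref{dimension}.

(3) Apply Theorem~\ref{example} with $c=i-1$ and $d=2$. The first assertion follows from Proposition~\ref{known}~(2). Proposition~\ref{known}~(4) gives $\beta\in\Phi\cap\Epi_{i}(\alpha)$, and $\Ext_{\cG}^{i}(\alpha,\beta)=0$ since $i>c$. Theorem~\ref{epi} then forces $\KGdim\beta=2$.
\end{proof}

\begin{Remark}
Kanda proved that $\projdim\alpha\leq\cprojdim\alpha+\KGdim\cG$, where $\cprojdim\alpha$ is the supremum of the integers $i$ with $\Const_{i}(\alpha)\neq\emptyset$ (\cite[Theorem~6.9]{Kan}). Our construction shows that this inequality is also optimal. Replace all $U_{\ell}$ by zero in the definition of $V$. Then $\Ext_{\cG}^{i}(\alpha,k_{W(B)})$ is $k^{B}$ for $i=c+r$ and zero otherwise. For $r\geq 1$, the system $\{k^{B}\}_{B}$ is not eventually constant. Hence $\cprojdim\alpha=c$ and $\projdim\alpha=c+d$. So the improvement in Corollary~\ref{dimension} cannot be obtained from eventually constant systems alone.
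\end{Remark}

\section{The case of infinite global dimension}

In this section, we show that $\agldim\cG$ by itself gives no bound on $\gldim\cG$. We repeatedly attach sheaves on an ordinal, increasing the injective dimension of an object while keeping $\agldim\cG\leq 1$.

Let $k$ be any field, and let $\cG$ be $k$-linear. We write $[M\to N]$ for a complex concentrated in degrees $0$ and $1$. For such a complex $C$ and a vector space $D$, Proposition~\ref{known}~(1) and the five lemma give
\[
\Ext_{\cG}^{j}(\alpha,C\otimes_{k}D)\cong\Ext_{\cG}^{j}(\alpha,C)\otimes_{k}D.
\]
Note also that if an inverse system $\{Z_{s}\}$ of vector spaces has zero limit, then so does $\{Z_{s}\otimes_{k}D\}$, since it embeds into a product of copies of $\{Z_{s}\}$.

\begin{Definition}
A \emph{tower} for $N\in\cG$ is an inverse system $\{V_{\lambda}\}_{\lambda\leq\kappa}$ in $\cG$, where $\kappa\geq 1$ is an ordinal, such that $V_{0}=0$, $V_{\kappa}=N$, and
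\begin{equation}\label{tower}
\varprojlim_{\mu<\lambda}\Ext_{\cG}^{j}(\alpha,[V_{\lambda}\to V_{\mu}])=0
\end{equation}
for all $0<\lambda\leq\kappa$, $\alpha\in\ASpec\cG$, and $j\geq 1$.
\end{Definition}

The objects $P_{\xi}$ in the next proof are taken from the proof of \cite[Theorem~4]{Ber}, where a module over a noetherian ring is written as the limit of a surjective system of injective modules.

\begin{Proposition}\label{towers}
Every object of finite injective dimension has a tower.
\end{Proposition}

\begin{proof}
For $\xi<\omega_{1}$, let $\Theta_{\xi}$ be the set of injective maps $\xi\to\omega$ whose image has infinite complement. The restriction maps between these sets are surjective, and their inverse limit is empty. Let $U_{\xi}$ be the vector space with basis $\Theta_{\xi}$. Then $U_{0}=k$, the maps $U_{\xi}\to U_{\zeta}$ for $\zeta\leq\xi$ are surjective, and
\begin{equation}\label{HS}
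\varprojlim_{\xi<\omega_{1}}U_{\xi}=0
\end{equation}
(\cite[section~3]{HS}; see \cite[Lemma~3]{Ber}). Indeed, the sizes of the supports of a compatible family are finite and nondecreasing, hence eventually constant. Restriction is then eventually bijective on the supports, so a nonzero family would give an element of $\varprojlim\Theta_{\xi}$. For a limit ordinal $0<\xi<\omega_{1}$, finitely many distinct elements of $\Theta_{\xi}$ remain distinct in some $\Theta_{\zeta}$ with $\zeta<\xi$. Hence
\begin{equation}\label{separated}
\bigcap_{\zeta<\xi}\Ker(U_{\xi}\to U_{\zeta})=0.
\end{equation}

We use induction on $\injdim N$. If $N$ is injective, take $\kappa=1$. Otherwise, take an exact sequence $0\to N\to E\to N'\to 0$ with $E$ injective, and a tower $\{V'_{\lambda}\}_{\lambda\leq\kappa}$ for $N'$. Using the maps $U_{\xi}\to U_{0}=k$, form the pullbacks
\[
P_{\xi}:=E\times_{N'}(N'\otimes_{k}U_{\xi})\qquad(\xi<\omega_{1}).
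\]
They form an inverse system with $P_{0}=E$, and there are compatible exact sequences
\begin{gather}
0\to N\to P_{\xi}\to N'\otimes_{k}U_{\xi}\to 0,\label{seq-top}\\
0\to N'\otimes_{k}\Ker(U_{\xi}\to U_{\zeta})\to P_{\xi}\to P_{\zeta}\to 0\qquad(\zeta<\xi).\label{seq-limit}
\end{gather}
Put $D_{\xi}:=\Ker(U_{\xi+1}\to U_{\xi})$. A section of $U_{\xi+1}\to U_{\xi}$ gives a decomposition $P_{\xi+1}=P_{\xi}\oplus(N'\otimes_{k}D_{\xi})$. For $\lambda\leq\kappa$, define
\[
V_{(\xi,\lambda)}:=P_{\xi}\oplus(V'_{\lambda}\otimes_{k}D_{\xi}).
\]
The maps of $V'$ make these objects an inverse system from $V_{(\xi,\kappa)}=P_{\xi+1}$ down to $V_{(\xi,0)}=P_{\xi}$, which refines the map $P_{\xi+1}\to P_{\xi}$.

Order the pairs $(\xi,\lambda)$ lexicographically, identifying $(\xi,\kappa)$ with $(\xi+1,0)$. Add a least index with value $0$, and a greatest index with value $N$, which maps to the $P_{\xi}$ by \eqref{seq-top}. We obtain a well-ordered inverse system. We verify \eqref{tower} at each index other than the least one.
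\begin{itemize}
\item At $(0,0)$, the only complex is $[E\to 0]$, and $E$ is injective.
\item At $(\xi,\lambda)$ with $0<\lambda\leq\kappa$, the indices $(\xi,\mu)$ with $\mu<\lambda$ are cofinal. The complexes are compatibly quasi-isomorphic to $[V'_{\lambda}\to V'_{\mu}]\otimes_{k}D_{\xi}$, so we can use \eqref{tower} for $V'$.
\item At $(\xi,0)$ with $\xi>0$ a limit ordinal, the indices $(\zeta,0)$ with $\zeta<\xi$ are cofinal. By \eqref{seq-limit}, the groups are $\Ext_{\cG}^{j}(\alpha,N')\otimes_{k}\Ker(U_{\xi}\to U_{\zeta})$. Their limit is zero by \eqref{separated}.
\item At the greatest index, the indices $(\xi,0)$ are cofinal. By \eqref{seq-top}, the groups are $\Ext_{\cG}^{j-1}(\alpha,N')\otimes_{k}U_{\xi}$. Their limit is zero by \eqref{HS}.\qedhere
\end{itemize}
\end{proof}

\begin{Theorem}\label{infinite}
For every field $k$, there exists a $k$-linear locally noetherian Grothendieck category $\cG$ with $\agldim\cG=1$ and $\gldim\cG=\infty$.
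\end{Theorem}

\begin{proof}
We construct $k$-linear locally noetherian Grothendieck categories $\cG^{(n)}$ with $\agldim\cG^{(n)}\leq 1$, together with objects $N_{n}\in\cG^{(n)}$ of injective dimension $n$. Start with $\cG^{(0)}:=\Mod k$ and $N_{0}:=k$.

Given $\cG^{(n)}$ and $N_{n}$, take a tower $V=\{V_{\lambda}\}_{\lambda\leq\kappa}$ for $N_{n}$ by Proposition~\ref{towers}. Let $X$ be the set of ordinals $[0,\kappa]$, whose closed subsets are $\emptyset$ and the intervals $[0,\lambda]$. This space is noetherian and sober, and $V$ is a diagram on it. Put $\cG^{(n+1)}:=\cG^{(n)}[V]$.

The nonzero proper subobjects of $I_{\lambda}$ are the sheaves $k_{(\mu,\lambda]}$ with $\mu<\lambda$, and they have injective resolutions
\[
0\to k_{(\mu,\lambda]}\to I_{\lambda}\to I_{\mu}\to 0.
\]
Hence $\agldim(\Sh X)\leq 1$. Let $\alpha\in\ASpec\cG^{(n)}$ and $i\geq 2$. For $\lambda>0$, Proposition~\ref{glue}~(3) and \eqref{tower} give
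\[
\Ext_{\cG^{(n+1)}}^{i}(\alpha,\beta_{\lambda})\cong\varprojlim_{\mu<\lambda}\Ext_{\cG^{(n)}}^{i-1}(\alpha,[V_{\lambda}\to V_{\mu}])=0.
\]
The left-hand side also vanishes for $\lambda=0$, since $I_{0}$ is simple and $V_{0}=0$. By Proposition~\ref{glue}~(1) and~(2), we obtain $\agldim\cG^{(n+1)}\leq 1$.

Let $N_{n+1}:=I_{\kappa}\in\cG^{(n+1)}$. For $i\geq 1$, Proposition~\ref{glue} gives
\[
\Ext_{\cG^{(n+1)}}^{i}(\alpha,N_{n+1})\cong\Ext_{\cG^{(n)}}^{i-1}(\alpha,N_{n})\quad\text{and}\quad\Ext_{\cG^{(n+1)}}^{i}(\beta_{\lambda},N_{n+1})=0.
\]
Thus $\injdim N_{n+1}=n+1$ by Proposition~\ref{known}~(2).

The product category $\cG:=\prod_{n\geq 0}\cG^{(n)}$ is a Grothendieck category generated by the noetherian objects of its factors. Its atom spectrum is the disjoint union of theirs, and extension groups are computed factorwise. Therefore $\gldim\cG=\infty$ and $\agldim\cG\leq 1$. Theorem~\ref{detect} shows that $\agldim\cG\geq 1$.
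\end{proof}

\begin{Remark}
Two points are not settled here. First, the bound on $\projdim\alpha$ in Corollary~\ref{dimension} is attained for every $d$ and every positive value of $\aprojdim\alpha$, but our examples attaining the bound on $\gldim\cG$ have $\agldim\cG\geq d$. We do not know the best bound on $\gldim\cG$ under the additional assumption $1\leq\agldim\cG<d$. Second, we do not know whether $\gldim(\Mod\Lambda)=\agldim(\Mod\Lambda)$ holds for every uncountable right noetherian ring $\Lambda$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ber} G.~M.~Bergman, \emph{Every module is an inverse limit of injectives}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1177--1183.

\bibitem{Bou} N.~Bourbaki, \emph{Theory of sets}, Elements of Mathematics, Hermann, Paris, 1968.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

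\bibitem{Gab} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{Her} I.~Herzog, \emph{The Ziegler spectrum of a locally coherent Grothendieck category}, Proc. London Math. Soc. (3) \textbf{74} (1997), 503--558.

\bibitem{HS} G.~Higman and A.~H.~Stone, \emph{On inverse systems with trivial limits}, J. London Math. Soc. \textbf{29} (1954), 233--236.

\bibitem{KanSerre} R.~Kanda, \emph{Classifying Serre subcategories via atom spectrum}, Adv. Math. \textbf{231} (2012), 1572--1588.

\bibitem{KanBass} R.~Kanda, \emph{Extension groups between atoms and objects in locally noetherian Grothendieck category}, J. Algebra \textbf{422} (2015), 53--77; arXiv:1205.3007.

\bibitem{KanOrder} R.~Kanda, \emph{Specialization orders on atom spectra of Grothendieck categories}, J. Pure Appl. Algebra \textbf{219} (2015), 4907--4952.

\bibitem{Kan} R.~Kanda, \emph{Extension groups between atoms in abelian categories}, arXiv:1810.04306.

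\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Categories and sheaves}, Grundlehren Math. Wiss., vol.~332, Springer, Berlin, 2006.

\bibitem{Kra} H.~Krause, \emph{The spectrum of a locally coherent category}, J. Pure Appl. Algebra \textbf{114} (1997), 259--271.

\bibitem{Mat} E.~Matlis, \emph{Divisible modules}, Proc. Amer. Math. Soc. \textbf{11} (1960), 385--391.

\bibitem{Pal} R.~S.~Palais, \emph{Some analogues of Hartogs' theorem in an algebraic setting}, Amer. J. Math. \textbf{100} (1978), 387--405.

\bibitem{Tho} A.~Thorup, \emph{Completeness of the ring of polynomials}, arXiv:1312.5509.

\end{thebibliography}

\end{document}
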